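\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLAIM}{Claim}
\theoremstyle{remark}
\newtheorem{RRULE}{Reduction Rule}
\newenvironment{proofofclaim}{\noindent \textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}

\newcommand{\YES}{\textsc{Yes}}
\newcommand{\NO}{\textsc{No}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\adj}{\mathsf{a}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\gvd}{$\cG$ \textsc{Vertex Deletion}}
\newcommand{\rwd}{\textsc{Rank-width $w$ Vertex Deletion}}
\newcommand{\sdhd}{\textsc{DH Vertex Deletion}}

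\begin{document}
\title[Polynomial kernels for deletion to bounded rank-width]{Polynomial kernels for vertex deletion to \\ classes of bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph has \emph{rank-width} at most $w$ if it can be divided recursively along vertex partitions of rank at most $w$. For $w=1$ these are the distance-hereditary graphs. For a graph class $\cG$, the \gvd\ problem asks whether a given graph can be turned into a member of $\cG$ by deleting at most $k$ vertices. Kim and Kwon gave a polynomial kernel for distance-hereditary graphs, with $\cO(k^{30}\log^5 k)$ vertices, and the bound was later lowered to $\cO(k^{20}\log^{15}k)$.
We extend their theorem to every $w$, and more generally to every hereditary class of rank-width at most $w$ that is definable in counting monadic second-order logic. The kernel has $k^{\cO(w)}$ vertices, and the exponent must grow linearly in $w$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. For distance-hereditary graphs we obtain a kernel with $\cO(k^4\log^4k)$ vertices. The proofs express cuts of small rank as directed cuts, uncross polynomially many such cuts, and discard most of the resulting pieces by linear algebra.
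\end{abstract}
\maketitle

\section{Introduction}

A vertex deletion problem asks how far a graph is from a target class, measured by the number of vertices that have to be removed. Lewis and Yannakakis~\cite{LY} showed that this is NP-hard for every hereditary class that contains and excludes infinitely many graphs. It is then natural to ask for which classes an instance can be shrunk efficiently when the number of deletions is small.

For sparse targets there is a general answer. Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} found a polynomial kernel for deletion to every minor-closed class of bounded tree-width. Giannopoulou, Jansen, Lokshtanov, and Saurabh~\cite{GJLS} showed that the degree of the polynomial has to grow with the tree-width, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

\emph{Rank-width}~\cite{OS} plays the role of tree-width for dense graphs. It is bounded on every class of bounded tree-width, but also on complete graphs and cographs. The graphs of rank-width at most $1$ are the distance-hereditary graphs~\cite{Oum05}. For a class $\cG$, a \emph{$\cG$-modulator} of a graph $G$ is a vertex set $X$ with $G-X\in\cG$. We study the following problem.

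\vskip 0.2cm
\noindent
\fbox{\parbox{0.97\textwidth}{
\gvd\\
\textbf{Input :} A graph $G$ and an integer $k\ge 0$ \\
\textbf{Parameter :} $k$ \\
\textbf{Question :} Is there a $\cG$-modulator $X$ of $G$ with $\abs{X}\le k$? }}
\vskip 0.2cm

We call it \rwd\ when $\cG$ is the class of all graphs of rank-width at most $w$, and \sdhd\ when $w=1$. A \emph{kernel} is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance whose size is bounded in terms of $k$. A \emph{compression} is defined in the same way, except that its output may be an instance of another problem.

Kant\'e, Kim, Kwon, and Paul~\cite{KKKP} raised the question whether \rwd\ and its variant for linear rank-width have polynomial kernels, and settled the case of linear rank-width $1$. Eiben, Ganian, and Kwon~\cite{EGK} solved \sdhd\ in single-exponential time, and Kim and Kwon~\cite{KK} gave it a kernel with $\cO(k^{30}\log^5k)$ vertices. The best bound we know of is $\cO(k^{20}\log^{15}k)$; see Section~9 of the journal version of~\cite{KK}, and~\cite{TsurT}. For the subclass of Ptolemaic graphs, Tsur~\cite{TsurP} reached $\cO(k^5)$ vertices. He also showed that, under mild conditions, a polynomial kernel survives when finitely many further induced subgraphs are forbidden~\cite{TsurT}. To our knowledge, no polynomial kernel for \rwd\ was known for any $w\ge2$.

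\subsection*{Our Contribution}

Our main theorem covers every $w$. Here CMSO denotes counting monadic second-order logic, with quantification over vertices and vertex sets.

\begin{THM}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $w\ge1$, and let $\cG$ be a hereditary CMSO-definable class of graphs of rank-width at most $w$. Then \gvd\ admits a kernel with $\cO(k^{cw})$ vertices, where the hidden constant depends on $\cG$.
\end{THM}

Every class of bounded rank-width that is closed under vertex-minors is CMSO-definable~\cite{Oum08,CO}. Hence Theorem~\ref{thm:main} applies to rank-width at most $w$ and to linear rank-width at most $w$, which answers the question of~\cite{KKKP}. By~\cite{GKMW} it applies to the graphs that exclude a fixed circle graph as a vertex-minor. It also covers the classes treated in~\cite{FLMS}. The order of the exponent is optimal.

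\begin{THM}\label{thm:lower}
Let $w\ge2$ and $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, \rwd\ has no compression to $\cO(k^{w-\varepsilon})$ bits, and hence no kernel with $\cO(k^{w/2-\varepsilon})$ vertices.
\end{THM}

For $w=1$, a separate argument gives a small explicit exponent.

\begin{THM}\label{thm:dh}
\sdhd\ admits a kernel with $\cO(k^4\log^4k)$ vertices that does not increase the parameter.
\end{THM}

In Section~\ref{sec:approx} we compute a $\cG$-modulator $S$ that is optimal up to a factor $\cO(\log^2n)$. For distance-hereditary graphs, Agrawal et al.~\cite{ALMSZapx} obtained the factor $\cO(\log^3n)$, also with weights. Like~\cite{JP,KK,ALMSZapx}, we recurse on balanced separators. We find them by turning cuts of small rank into directed cuts.

In Section~\ref{sec:atoms} we divide $G-S$ into \emph{atoms}, each of which has bounded rank towards the part of $S$ that a solution leaves. Atoms take the place of the near-protrusions of~\cite{FLMS}. The main difference is that a set of small cut-rank cannot be cut off by deleting a few vertices, so that cuts have to be uncrossed rather than deleted. In Section~\ref{sec:count} we bound the number of atoms by marking bases of a vector space. This kind of marking was used for single vertices by Jansen and de Kroon~\cite{JdK}. In Section~\ref{sec:total} we replace each atom by a table and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:lower} and~\ref{thm:dh} are proved in Sections~\ref{sec:lower} and~\ref{sec:dh}, and Section~\ref{sec:conclusion} lists what remains open.

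\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, $n$ is the number of vertices of the input graph, and logarithms are binary. For $A\subseteq V(G)$, the set $N(A)$ consists of the vertices outside $A$ with a neighbor in $A$. Two sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. A \emph{twin set} is a clique or an independent set whose vertices have the same neighbors outside it. A \emph{solution} of $(G,k)$ is a $\cG$-modulator of size at most $k$. We fix $w$ and a non-empty class $\cG$ as in Theorem~\ref{thm:main}. Hidden constants may depend on them, except in exponents of size bounds.

\subsection{Rank-width}
All linear algebra is over $\FF$. We write $\adj(u,v)$ for the entries of the adjacency matrix of $G$, and $\adj[A,B]$ for its submatrices. For disjoint $A,B\subseteq V(G)$, let $\rho(A,B)$ be the rank of $\adj[A,B]$. The \emph{cut-rank} of $A$ is $\rho(A):=\rho(A,V(G)\setminus A)$. A \emph{rank-decomposition} is a tree with leaf set $V(G)$ whose internal nodes have degree $3$. Each of its edges \emph{displays} a bipartition $(A,B)$ of $V(G)$, and its \emph{width} is the maximum of $\rho(A,B)$ over these. The rank-width $\rw(G)$ is the minimum width, and is $0$ if $\abs{V(G)}\le1$. The next fact is standard.

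\begin{LEM}\label{lem:balanced}
If $W\subseteq V(G)$ and $\abs{W}\ge2$, then every rank-decomposition of $G$ displays a bipartition with at least $\abs{W}/3$ vertices of $W$ on each side.
\end{LEM}

We root a rank-decomposition by subdividing an edge, and write $V_t$ for the set of leaves below a node $t$.

\begin{LEM}\label{lem:pieces}
Given $m$ marked nodes in a rooted rank-decomposition of $H$ of width at most $w$, one can partition $V(H)$ into $\cO(m+1)$ sets of cut-rank at most $2w$ so that $V_t$ is a union of parts for every marked $t$. In particular, for $Z\subseteq V(H)$, the vertices of $H-Z$ have $\cO(\abs{Z}+1)$ distinct neighborhoods in $Z$.
\end{LEM}
\begin{proof}
Mark the root, and close the set of marked nodes under least common ancestors. Each marked leaf forms a part. For each child $t'$ of a marked node, we take the part $V_{t'}\setminus V_t$, where $t$ is the unique topmost marked node in the subtree of $t'$, or the part $V_{t'}$ if that subtree has no marked node. For the last statement, mark the leaves in $Z$, and note that the vertices of a part have at most $4^w$ distinct neighborhoods outside it.
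\end{proof}

\subsection{Logic and types}
We use the following algorithm without further mention.

\begin{THM}[\cite{HO,CMR}; see also~\cite{CE}]\label{thm:cmr}
Fix $r$, a finite set of vertex labels, and a CMSO formula $\psi(X)$. Given a labeled graph $G$, in time $\cO(n^3)$ one can decide whether $\rw(G)\le r$. If so, one can also find a rank-decomposition of width at most $r$, and a smallest set $X$ satisfying $\psi$ if there is one.
\end{THM}

Let $q\ge1$ bound the quantifier rank and the moduli of a sentence defining $\cG$. Consider graphs in which every vertex has a label from a finite set $\Lambda$. Two such graphs have the same \emph{type} if they satisfy the same CMSO sentences with quantifier rank and moduli at most $q$. Given a relation on $\Lambda$, the \emph{join} of two labeled graphs is their disjoint union, together with the edges between them that the relation prescribes. We need three standard facts~\cite{CE}, the last of which follows from the second.
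\begin{enumerate}[(T1)]
\item The number of types is bounded in terms of $\abs{\Lambda}$. Each type is CMSO-definable and determines which labels occur.
\item If the labels are changed along a map $\Lambda\to\Lambda'$, then the new type depends only on the old type. The type of a join depends only on the types of the two graphs.
\item Suppose that $Q\subseteq V(G)$ is labeled so that the label of a vertex determines its neighbors outside $Q$. Replace $G[Q]$ by a labeled graph of the same type, attached in the same way. Then the new graph is in $\cG$ if and only if $G$ is.
\end{enumerate}

\subsection{Distance-hereditary graphs and split decompositions}
A \emph{split} of a connected graph is a bipartition $(A,B)$ with $\abs{A},\abs{B}\ge2$ and $\rho(A,B)=1$. A \emph{DH obstruction} is a house, a gem, a domino, or a cycle of length at least $5$. A graph is distance-hereditary if and only if it has no induced DH obstruction~\cite{BM}. Every DH obstruction is $2$-connected and has no split, and hence no twins. It has at least five vertices, and at most six unless it is a cycle. Adding twins or pendant vertices keeps a graph distance-hereditary.

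We view the canonical split decomposition as a tree whose leaves are the vertices, as in~\cite{GP}. The \emph{branches} at a node $b$ are the leaf sets of the components left by removing $b$. The \emph{frontier} $F(A)$ of a set $A$ consists of its vertices with a neighbor outside $A$. Two bipartitions \emph{cross} if all four intersections of their sides are non-empty.

\begin{THM}[Cunningham~\cite{Cun}, Bouchet~\cite{Bou}]\label{thm:split}
For a connected distance-hereditary graph with at least three vertices, one can compute in polynomial time a \emph{split tree}, whose internal nodes have degree at least $3$, with the following properties.
\begin{enumerate}[(1)]
\item The edges between internal nodes display exactly the splits that cross no other split.
\item Each internal node is a \emph{complete node} or a \emph{star node}. At a complete node, the frontiers of the branches are pairwise complete. At a star node, the frontier of one branch, the \emph{center}, is complete to the other frontiers, which are pairwise anti-complete.
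\end{enumerate}
\end{THM}

\section{Approximation algorithm}\label{sec:approx}

The goal of this section is the following theorem.

\begin{THM}\label{thm:approx}
There is a polynomial-time algorithm that finds a $\cG$-modulator of size $\cO({\sf opt}\cdot\log^2n)$, where ${\sf opt}$ is the minimum size of a $\cG$-modulator of the input graph.
\end{THM}

\subsection{Finding separations}
A \emph{separation} of $G$ is a partition $(A,Z,B)$ of $V(G)$ with $\rho(A,B)\le w$, where parts may be empty. Its \emph{cost} is $\abs{Z}$. It is \emph{$W$-balanced} if $Z\cap W=\emptyset$ and each of $A$ and $B$ contains at most $2\abs{W}/3$ vertices of $W$. If $\abs{W}\ge2$, $X\cap W=\emptyset$, and $\rw(G-X)\le w$, then Lemma~\ref{lem:balanced} gives a $W$-balanced separation of cost $\abs{X}$.

The idea of the next lemma goes back to Cunningham's algorithm for finding a split~\cite{Cun}. Similar digraphs are used for general rank by Boja\'nczyk et al.~\cite{BPPSS}.

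\begin{LEM}\label{lem:digraphs}
In polynomial time one can construct a family $\mathcal D$ of digraphs on $V(G)$ such that disjoint sets $A,B$ satisfy $\rho(A,B)\le w$ if and only if some $D\in\mathcal D$ has no arc from $A$ to $B$.
\end{LEM}
\begin{proof}
We take one digraph for each pair of disjoint sets $A_0,B_0$ with $\abs{A_0}=\abs{B_0}\le w$ and $\adj[A_0,B_0]$ invertible, including the pair of empty sets. It has an arc from $u$ to $v\ne u$ if
\[\adj(u,v)\ne \adj[u,B_0]\,\adj[A_0,B_0]^{-1}\,\adj[A_0,v].\]
If there is no arc from $A$ to $B$, then $\adj[A,B]$ factors through a space of dimension at most $w$. Conversely, if $\rho(A,B)\le w$, we choose for $\adj[A_0,B_0]$ a largest invertible submatrix of $\adj[A,B]$. Then equality holds for all $u\in A$ and $v\in B$.
\end{proof}

We use the following result on directed separators. Its vertex version follows from the arc version by replacing each vertex with an arc of capacity one and giving infinite capacity to the original arcs.

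\begin{THM}[Leighton and Rao~\cite{LR}; Even, Naor, Rao, and Schieber~\cite{ENRS}]\label{thm:dirsep}
Suppose that deleting $p$ vertices from an $n$-vertex digraph leaves strong components of size at most $2n/3$. Then in polynomial time one can find $\cO(p\log n)$ vertices whose deletion leaves strong components of size at most $3n/4$.
\end{THM}

\begin{LEM}\label{lem:sep}
The following can be done in polynomial time for a graph $G$ with $n\ge2$ vertices.
\begin{enumerate}[(a)]
\item Given a set $W$ of at most $6w$ vertices, find a $W$-balanced separation of minimum cost, or report that there is none.
\item Find a separation $(A,Z,B)$ with $\abs{A},\abs{B}\le7n/8$ and cost $\cO(p\log n)$, where $p$ is the minimum size of a set $X$ with $\rw(G-X)\le w$.
\end{enumerate}
\end{LEM}
\begin{proof}
For (a), try every $D\in\mathcal D$ and every partition $(W_1,W_2)$ of $W$ into parts of size at most $2\abs{W}/3$. Compute a smallest set $Z$ disjoint from $W$ that meets all paths from $W_1$ to $W_2$ in $D$, if one exists. Let $A$ be the set reachable from $W_1$ in $D-Z$. By Lemma~\ref{lem:digraphs}, the cheapest outcome is optimal.

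For (b), Lemmas~\ref{lem:balanced} and~\ref{lem:digraphs} give a $D\in\mathcal D$ for which the strong components of $D-X$ have size at most $2n/3$. We run the algorithm of Theorem~\ref{thm:dirsep} on all members of $\mathcal D$ and keep the smallest output $Z$, with its digraph $D$. Order the strong components of $D-Z$ so that no arc goes from an earlier to a later one. Let $A$ be the union of the shortest initial segment with at least $n/8$ vertices, or of all components if there is no such segment. Let $B$ be the rest.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}
Let $X$ be an optimal $\cG$-modulator. We grow a set $S$, initially empty. All sets and cut-ranks below are taken in the current graph $G-S$; note that cut-ranks do not increase when $S$ grows. The following procedure is called on sets $A$ with $\rho(A)\le5w$, starting with $V(G)$. Its second step adapts the method of Oum and Seymour~\cite{OS} for keeping cut-ranks bounded.

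If $\rw(G[A])\le w$, we stop. Otherwise we apply Lemma~\ref{lem:sep}(b) to $G[A]$, obtain $(A_1,Z,A_2)$, and add $Z$ to $S$. Now $\rho(A_i)\le6w$. For $i=1,2$, we repeat the following round for $j=1,2,\ldots$. Choose a set $W$ outside $A_i$ whose columns form a basis of the column space of $\adj[A_i,V(G)\setminus(S\cup A_i)]$.
\begin{itemize}
\item If $\abs{W}\le5w$, the rounds end and we recurse on $A_i$.
\item Otherwise, if $G[A_i\cup W]$ has a $W$-balanced separation $(U,Z',U')$ of cost at most $j$, the rounds end. We add $Z'$ to $S$ and recurse on $U\setminus W$ and $U'\setminus W$.
\item Otherwise we add $W$ to $S$ and go to the next round.
\end{itemize}
In the second case, the columns of $W$ span all columns outside $A_i$. Therefore
\[\rho(U\setminus W)\le\abs{W\cap U}+\rho(U\setminus W,U')\le4w+w,\]
and the same holds for $U'\setminus W$. So the invariant is maintained, and the recursion has depth $\cO(\log n)$.

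Consider a call that does not stop, and let $a:=\abs{X\cap A}\ge1$. Its first step adds $\cO(a\log n)$ vertices to $S$. A round with $j\ge a$ and $W\cap X=\emptyset$ is the last one. Hence there are at most $a+h$ rounds for each $i$, where $h$ is the number of sets $W$ that meet $X$ and are added to $S$ in these rounds. The rounds thus add $\cO(a+h)$ vertices. Sets at the same depth of the recursion are disjoint, and the numbers $h$ sum to at most $\abs{X}$ over the whole run. It follows that $\abs{S}=\cO(\abs{X}\log^2n)$.

Every set in the recursion, including the sets $A_i$, has cut-rank at most $6w$ and is divided into at most two parts. If the procedure stops at $A$, then $G[A]$ has a rank-decomposition of width at most $w$, whose displayed sets have cut-rank at most $w+5w$ in $G-S$. Hence $\rw(G-S)\le6w$ at the end. We compute an optimal $\cG$-modulator of $G-S$, which has size at most $\abs{X}$, and add it to $S$. \qed

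\section{Decomposition into atoms}\label{sec:atoms}

In this section and the next, $(G,k)$ is an instance, $S$ is a $\cG$-modulator of size $s>k$, and $H:=G-S$.

For every $W\subseteq S$ of size $3w+1$, we apply Lemma~\ref{lem:sep}(a) to $G[V(H)\cup W]$. We call $W$ \emph{blocked} if this graph has no $W$-balanced separation of cost at most $k$. A set $Y\subseteq S$ is \emph{admissible} if it contains no blocked set. Every solution $X$ meets every blocked set, so $S\setminus X$ is admissible.

\begin{PROP}\label{prop:atoms}
In polynomial time one can partition $V(H)$ into $\cO(s^{6w+2})$ \emph{groups}, and find for each group $P$ a coloring with at most $4^w$ colors, a symmetric $\{0,1\}$-valued function $\varphi_P$ on pairs of colors, and a partition of $P$ into \emph{atoms}, such that the following hold.
\begin{enumerate}[(1)]
\item Vertices of $P$ with the same color have the same neighbors in $V(H)\setminus P$.
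\item If $u$ and $v$ lie in different atoms of $P$, then $\adj(u,v)=\varphi_P(\col u,\col v)$.
\item If $A,B\subseteq V(G)$ are disjoint and $\rho(A,B)\le w$, then at most $w+4^w$ atoms of $P$ are contained in $A\cup B$ and meet both $A$ and $B$.
\item $\rho(Q,Y)\le3w$ for every atom $Q$ and every admissible set $Y$.
\end{enumerate}
\end{PROP}
\begin{proof}
We may assume that $\abs{V(H)}\ge2$. Let $W_1,\ldots,W_m$ be the sets of size $3w+1$ that are not blocked, and let $(A_i,Z_i,B_i)$ be the separation found for $W_i$. Put $Z:=\bigcup_iZ_i$. Then $m\le s^{3w+1}$ and $\abs{Z}\le km$. The $i$-th \emph{cut} is the bipartition of $V(H)\setminus Z$ induced by $(A_i,B_i)$. Two vertices of $H-Z$ are in the same \emph{$i$-class} if they lie on the same side of this cut and have the same neighbors on the other side. There are at most $2^{w+1}$ $i$-classes.

Take a rooted rank-decomposition of $H$ of width at most $w$. Let $\alpha$ be an $i$-class and $\beta$ a $j$-class, where possibly $i=j$. A node $t$ is a \emph{host} of $(\alpha,\beta)$ if $V_t$ contains vertices $x\in\alpha$ and $x'\in\beta$, not necessarily distinct, that have the same neighbors in $V(H)\setminus V_t$. The root is a host. For every such pair $(\alpha,\beta)$ we choose a host with no host among its children, and mark it and its children. We also mark the leaves in $Z$.

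The groups are the parts given by Lemma~\ref{lem:pieces}. There are $\cO(m^2+\abs{Z}+1)=\cO(s^{6w+2})$ of them, and each vertex of $Z$ forms its own group. We color a vertex of a group $P$ by its neighborhood in $V(H)\setminus P$. This uses at most $4^w$ colors and gives (1).

\begin{CLAIM}
Let $u,u',v,v'\in P$ with $\col u=\col u'$ and $\col v=\col v'$. If the $i$-th cut separates $u$ from $v$ and the $j$-th cut separates $u'$ from $v'$, then $\adj(u,v)=\adj(u',v')$.
\end{CLAIM}
\begin{proofofclaim}
Let $\alpha$ be the $i$-class of $u$, let $\beta$ be the $j$-class of $u'$, and let $t$ be the chosen host of $(\alpha,\beta)$, with vertices $x$ and $x'$. Suppose that $P\subseteq V_t$. As $\abs{P}\ge2$, we have $P\subseteq V_{t'}$ for a child $t'$ of $t$. Then $u$ and $u'$ show that $t'$ is a host, a contradiction. Hence $P\cap V_t=\emptyset$, and
\[\adj(u,v)=\adj(x,v)=\adj(x,v')=\adj(x',v')=\adj(u',v').\]
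The four equalities hold because, in this order, $x\in\alpha$, $\col v=\col v'$ and $x\notin P$, $v'\notin V_t$, and $x'\in\beta$.
\end{proofofclaim}

By the claim, there is a symmetric function $\varphi_P$ with $\adj(u,v)=\varphi_P(\col u,\col v)$ whenever some cut separates $u,v\in P$. Let $H_P$ be the graph on $P$ whose edges are the pairs $uv$ with $\adj(u,v)\ne\varphi_P(\col u,\col v)$. The atoms of $P$ are the vertex sets of the components of $H_P$. Then (2) holds, and no cut separates two vertices of an atom.

For (3), the adjacency matrix of $H_P$ between $A\cap P$ and $B\cap P$ differs from that of $G$ by a matrix of rank at most $4^w$. So it has rank at most $w+4^w$. It is block diagonal, and each atom counted in (3) contributes a non-zero block.

For (4), suppose that $\adj[Q,Y]$ has $3w+1$ independent columns. As $Y$ is admissible, they form a set $W_i$. Since $\abs{Q}\ge2$, the atom $Q$ avoids $Z$ and lies on one side of the $i$-th cut, say in $A_i$. But $B_i$ contains more than $w$ vertices of $W_i$, which contradicts $\rho(A_i,B_i)\le w$.
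\end{proof}

\section{Bounding the number of atoms}\label{sec:count}

For $W\subseteq S$ and a subset $Q$ of a group, let $Q^W$ be the graph $G[Q]$ in which each vertex $v$ has the label $(\col v,N(v)\cap W)$. The \emph{$W$-type} of $Q$ is the type of $Q^W$. For an atom $Q$, let $f(Q)$ be the vector over $\FF$ with a coordinate $(W,\tau)$ for each $W\subseteq S$ of size at most $3w+1$ and each type $\tau$ over the corresponding labels. This coordinate is $1$ if and only if $Q$ has $W$-type $\tau$. There are $\cO(s^{3w+1})$ coordinates.

Let $\nu$ be an upper bound on the number of types with at most $2^{5w}$ labels. In each group we perform $k+2s(w+4^w)+\nu$ rounds of marking. In each round, we mark a family of previously unmarked atoms whose vectors form a basis of the span of the vectors of all previously unmarked atoms of the group. We call such a family a \emph{basis}. Each group receives $\cO(s^{3w+2})$ marks. Let $G'$ be the subgraph of $G$ induced by $S$ and the marked atoms.

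\begin{PROP}\label{prop:marking}
If $X$ is a solution of $(G',k)$ and $Y:=S\setminus X$ is admissible, then $X$ is a solution of $(G,k)$.
\end{PROP}

The marking only looks at subsets of $S$ of bounded size. The following lemma shows that it nevertheless controls types over the whole of $Y$.

\begin{LEM}\label{lem:copies}
Let $X$ and $Y$ be as in Proposition~\ref{prop:marking}, and let $Q$ be an unmarked atom of a group $P$. Then $P$ contains $\nu$ marked atoms that avoid $X$ and have the same $Y$-type as $Q$.
\end{LEM}
\begin{proof}
Take a rank-decomposition of $G'-X$ of width at most $w$. Its edges induce at most $2s$ distinct partitions of $Y$ into two non-empty sets. For each of them, we \emph{select} one displayed bipartition of $V(G'-X)$ that induces it. By Proposition~\ref{prop:atoms}(3), at least $\nu$ bases of $P$ consist of atoms that avoid $X$ and lie on one side of every selected bipartition. It suffices to find an atom of the required type in each such basis.

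Fix one, and write $f(Q)=\sum_{Q'\in\cB}f(Q')$ for a subfamily $\cB$ of it. Call $W\subseteq Y$ \emph{even} if every $W$-type occurs an even number of times in $\cB\cup\{Q\}$. We prove by induction on $\abs{W}$ that every $W\subseteq Y$ is even. The case $W=Y$ then gives the lemma. Sets of size at most $3w+1$ are even by the definition of $f$.

Let $\abs{W}>3w+1$. By Lemma~\ref{lem:balanced}, some selected bipartition $(A,B)$ has at least $w+1$ vertices of $W$ on each side. As $\rho(A,B)\le w$, there is a non-empty set $W_B\subseteq W\cap B$ of size at most $w+1$ in which every vertex of $A$ has an even number of neighbors. Choose $W_A\subseteq W\cap A$ symmetrically. Every atom in $\cB$ has the following property.
\begin{itemize}
\item[($*$)] All its vertices have an even number of neighbors in $W_A$, or all its vertices have an even number of neighbors in $W_B$.
\end{itemize}
This property depends only on the $(W_A\cup W_B)$-type. Since $\abs{W_A\cup W_B}\le2w+2\le3w+1$, the set $W_A\cup W_B$ is even, and so $Q$ satisfies ($*$) too.

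Pick $a\in W_A$ and $b\in W_B$, and regard the second component of a label as a vector in $\FF^W$. Let $\pi_a$ be the relabeling that replaces the entry of $a$ by the sum of the entries of $W_A\setminus\{a\}$. Define $\pi_b$ in the same way from $W_B$. By (T2) these maps act on $W$-types, and they commute because $W_A\cap W_B=\emptyset$. By ($*$), the $W$-type $\tau$ of a member of $\cB\cup\{Q\}$ is fixed by $\pi_a$ or by $\pi_b$. In either case
\[\tau=\pi_a\tau+\pi_b\tau+\pi_a\pi_b\tau\]
in the vector space over $\FF$ whose basis is the set of $W$-types. The first term on the right is determined by the $(W\setminus\{a\})$-type of the atom, and the other two by its $(W\setminus\{b\})$-type. By induction, each of the three terms sums to zero over $\cB\cup\{Q\}$. Hence $W$ is even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marking}]
We add the unmarked atoms to $G'-X$ one at a time. Let $G_1\in\cG$ be the current graph, and let $Q\subseteq P$ be the next atom. Lemma~\ref{lem:copies} gives atoms $Q_1,\ldots,Q_\nu$ of $P$ in $G_1$ with the same $Y$-type $\tau$ as $Q$. By Proposition~\ref{prop:atoms}(4), at most $4^w2^{3w}$ labels occur in $Q^Y$, and we restrict attention to these labels.

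The join prescribed by $\varphi_P$ is an associative operation on at most $\nu$ types. Hence $\tau^\nu=\tau^{\nu+p}$ for some $p\ge1$. By Proposition~\ref{prop:atoms}(1) and (2), the set $Q_1\cup\cdots\cup Q_\nu$ induces a labeled graph of type $\tau^\nu$, and the labels determine the neighbors outside this set in $G_1$. By (T3), joining $p$ copies of $Q^Y$ to it yields a graph in $\cG$. This graph contains $G[V(G_1)\cup Q]$ as an induced subgraph, and $\cG$ is hereditary.
\end{proof}

\section{Polynomial kernel for \gvd}\label{sec:total}

Atoms can still be large, and a solution can delete many vertices inside one. We therefore record only the cost of reaching each type.

\begin{PROP}\label{prop:compress}
Given $(G,k)$ and a $\cG$-modulator of size $s>k$, in polynomial time one can compute an equivalent instance of a problem in NP, of size $N=\cO(s^{12w+4}\log(2s))$. Its certificates have length $\cO(N)$ and can be checked in time $\cO(N^{c_0})$ for an absolute constant $c_0$. The instance can be solved in time $N^{\cO(k+1)}$.
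\end{PROP}
\begin{proof}
By Proposition~\ref{prop:marking}, $(G,k)$ is a \YES-instance if and only if $(G',k)$ has a solution $X$ with $S\setminus X$ admissible. We record $k$, the graph $G[S]$, the blocked sets, and the functions $\varphi_P$. We also record the adjacency between any two color classes of different groups, which is well defined by Proposition~\ref{prop:atoms}(1). For each of the $\cO(s^{9w+4})$ marked atoms $Q$, we record its group and the following data.
\begin{itemize}
\item A basis of the row space of $\adj[Q,S]$.
\item For each $W\subseteq S$ with $\abs{W}\le3w$ and each type $\tau$, the \emph{cost} of $(W,\tau)$. This is the least size of a set $X_Q\subseteq Q$ such that $Q\setminus X_Q$ has $W$-type $\tau$, or $\infty$ if no such set has size at most $k$.
\end{itemize}
The costs are computed by Theorem~\ref{thm:cmr}, and the total size is as claimed.

For an admissible set $Y$, let $W_Q\subseteq Y$ be the lexicographically first basis of the columns of $\adj[Q,Y]$. It has size at most $3w$. The recorded row basis determines $W_Q$ and the expression of each column of $Y$ in terms of $W_Q$. Hence the label of a vertex in $Q^{W_Q}$ determines, by a known rule, all its neighbors in $Y$ and in the other atoms.

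A certificate consists of an admissible set $Y$ and a $W_Q$-type $\tau_Q$ for each marked atom $Q$, such that $\abs{S\setminus Y}$ and the costs of the pairs $(W_Q,\tau_Q)$ sum to at most $k$. To check it, we replace each $Q$ by a fixed labeled graph of type $\tau_Q$, add $G[Y]$, and insert the edges that the labels prescribe. The resulting graph has $\cO(N)$ vertices, and we accept if it belongs to $\cG$. Applying (T3) once for each atom shows that we accept exactly when $G'-X\in\cG$, where $X$ consists of $S\setminus Y$ and sets $X_Q$ that realize the types $\tau_Q$. This proves the equivalence.

For given $Q$ and $W$, only one type has cost zero. So there are only $N^{\cO(k+1)}$ certificates to try.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\cG$ is finite or $k=0$, the instance can be solved in polynomial time. Otherwise we compute $S$ by Theorem~\ref{thm:approx}. We may assume that $k<s=\cO(k\log^2n)$, since otherwise the answer is known. We then apply Proposition~\ref{prop:compress}.

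If $\log n\ge k^2$, then $N$ is polynomial in $\log n$ and $N^{\cO(k)}=2^{\cO(\sqrt{\log n}\log\log n)}$. In this case we solve the instance. Otherwise $s=\cO(k^5)$ and $N=\cO(k^{60w+21})$.

It remains to return to the original problem, for which we follow the route of~\cite[Lemma~9]{TsurT}. The Cook--Levin theorem and the standard reductions give an equivalent instance of \textsc{Vertex Cover} on a graph of maximum degree $3$ with $\cO(N^{c_1})$ vertices, where $c_1$ is absolute. The class $\cG$ is hereditary and infinite, and it excludes infinitely many graphs. For every such class, Komusiewicz~\cite{Kom} reduces this problem to \gvd\ in polynomial time with a linear increase in the number of vertices.
\end{proof}

\section{A lower bound on the exponent}\label{sec:lower}

Let $w\ge2$ and $\ell:=3(3w+1)(w+2)$. The \emph{gadget} consists of $w$ pairwise non-adjacent \emph{hubs} and a path on $\ell$ further vertices. Each path vertex is adjacent to exactly one hub, and the hubs are used in cyclic order along the path.

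\begin{LEM}\label{lem:gadget}
The gadget has rank-width greater than $w$.
\end{LEM}
\begin{proof}
Otherwise Lemma~\ref{lem:balanced} gives a bipartition $(A,B)$ with $\rho(A,B)\le w$ and at least $\ell/3$ path vertices on each side. Among the path edges between $A$ and $B$, every third one can be taken to form an induced matching. So there are at most $3w$ of them, and each side contains a subpath on $w+2$ vertices. Hence every hub $h$ has a neighbor $p_h$ on the opposite side whose only neighbor across $(A,B)$ is $h$.

Let $ab$ be a path edge between $A$ and $B$. In $\adj[A,B]$, each $p_h$ gives a row or a column with a single $1$, located at $h$. Removing $p_h$ and $h$ thus lowers the rank by one. After doing this for all hubs, the entry $\adj(a,b)=1$ remains. Therefore $\rho(A,B)\ge w+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the framework of~\cite{DvM,BJK}. It suffices to map, in polynomial time, $t$ instances of \textsc{Clique} with a common vertex set $[n]$ and a common target $h\ge2$ to one instance with $k\le t^{1/w}n^{\cO(1)}$ that is a \YES-instance if and only if some input is. By repeating inputs, we may assume that the input graphs are $G_{i_1,\ldots,i_w}$ with $i_1,\ldots,i_w\in[r]$, where $r=\lceil t^{1/w}\rceil$. As in the lower bound of~\cite{GJLS} for tree-width, the undeleted vertices will form blocks of bounded size.

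We create pairwise non-adjacent \emph{terminals} $(e,j,i,x,y)$, where $e=\{a,b\}\subseteq[h]$ with $a<b$, $j\in[w]$, $i\in[r]$, and $x,y\in[n]$. Such a terminal \emph{assigns} $x$ to $a$ and $y$ to $b$. The following sets of terminals are \emph{forbidden}:
\begin{itemize}
\item two terminals with the same $e$ and the same $j$;
\item two terminals with the same $j$ and different $i$;
\item two terminals that assign different vertices to an element of $[h]$;
\item the set $\{(e,j,i_j,x,y):j\in[w]\}$, whenever $xy$ is not an edge of $G_{i_1,\ldots,i_w}$.
\end{itemize}
For each forbidden set $E$, we add a gadget whose hubs are the members of $E$ and $w-\abs{E}$ new vertices. Let $k$ be the number of terminals minus $w\binom h2$. Then $k\le wrh^2n^2$. A set of at least $w\binom h2$ terminals with no forbidden subset has exactly one terminal for each pair $(e,j)$. Such a set exists if and only if some input graph has a clique of size $h$.

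Let $X$ be a solution. By Lemma~\ref{lem:gadget}, it meets every gadget. Replace each non-terminal in $X$ by a terminal of its gadget. This gives at most $k$ terminals that meet all forbidden sets, so some input is a \YES-instance.

Conversely, keep the $w\binom h2$ terminals that describe a clique, and delete the other $k$. Let $T_e$ be the set of $w$ kept terminals with first coordinate $e$. Every gadget loses a hub, and its kept terminals lie in a single set $T_e$, to which we allot the gadget. We build a rank-decomposition from the bottom up. Within each gadget, we collect the path vertices in order, and then the non-terminal hubs. For each $e$, we merge the gadgets allotted to $T_e$ one by one, and then add the vertices of $T_e$. Finally we merge the sets obtained for all $e$. Every set formed in this way has at most $w$ neighbors outside it. These are at most $w-1$ hubs and one path vertex in the first phase, vertices of $T_e$ in the second, and none in the third. Hence the remaining graph has rank-width at most $w$.
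\end{proof}

\section{A smaller kernel for \sdhd}\label{sec:dh}

In this section, $\cG$ is the class of distance-hereditary graphs. Theorem~\ref{thm:dh} will follow from the next statement.

\begin{PROP}\label{prop:dh}
Given $(G,k)$ and a $\cG$-modulator $S$ of size $s>k\ge1$, in polynomial time one can compute an equivalent instance $(G',k')$ with $k'\le k$ and $\cO(k^2s^2)$ vertices.
\end{PROP}

Good modulators, witnessing pairs, and the use of split decompositions are taken from Kim and Kwon~\cite{KK}, and Reduction Rules~\ref{rr:detach} and~\ref{rr:chain} are variants of their rules. The savings come from Reduction Rules~\ref{rr:quad} and~\ref{rr:string}, and from counting over all components at once.

\subsection{Good modulator}
Let $H:=G-S$. For $x\in S$, the graph $G[V(H)\cup\{x\}]$ has rank-width at most $2$. So we can find a smallest modulator $Z_x\subseteq V(H)$ of this graph. If $\abs{Z_x}>k$, then every solution contains $x$; we delete $x$, decrease $k$, and start again. If $k$ reaches $0$, we solve the instance. We may thus assume that $\abs{Z_x}\le k$ for all $x\in S$.

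Let $Z:=\bigcup_{x\in S}Z_x$ and $M:=S\cup Z$, so that $\abs{Z}\le ks$. The modulator $M$ is \emph{good}, meaning that $G-(M\setminus\{x\})$ is distance-hereditary for every $x\in M$. Below, a \emph{component} is the vertex set of a component of $G-M$. For a component $C$, we partition $N(C)$ into \emph{classes} according to the neighborhood in $C$. Two vertices from different classes form a \emph{witnessing pair} for $C$.

\begin{LEM}[Kim and Kwon~{\cite[Section~6]{KK}}]\label{lem:cycle}
Let $M$ be a good modulator and $m\ge2$. Let $x_1,\ldots,x_m\in M$ be distinct, let $x_{m+1}:=x_1$, and let $C_1,\ldots,C_m$ be distinct components such that $\{x_i,x_{i+1}\}$ is a witnessing pair for $C_i$. Then $G[\{x_1,\ldots,x_m\}\cup C_1\cup\cdots\cup C_m]$ contains a DH obstruction.
\end{LEM}

Let $\Gamma$ be the set of pairs that are witnessing for at least $k+2$ components. By Lemma~\ref{lem:cycle} with $m=2$, every solution meets every pair in $\Gamma$, and no pair in $\Gamma$ is contained in $Z$. In particular, $\abs{\Gamma}\le s\abs{M}=\cO(ks^2)$.

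For a component $C$, let $r(C)$ be the number of its classes, and let $z(C)$ be the number of its classes that meet $Z$. Let $t(C)$ be the number of ordered pairs $(x,y)\in S\times M$ such that $\{x,y\}$ is a witnessing pair for $C$ and is not in $\Gamma$.

\begin{LEM}\label{lem:triples}
We have $\sum_Ct(C)=\cO(ks^2)$ and $\sum_C\max\{z(C)-1,0\}\le\abs{Z}$.
\end{LEM}
\begin{proof}
Fix $x\in S$. If $y\in Z\setminus Z_x$, then $\{x,y\}$ is witnessing for at most one component, by Lemma~\ref{lem:cycle} and the choice of $Z_x$. For $y\in S\cup Z_x$, the pair $(x,y)$ is counted at most $k+1$ times. So $x$ contributes at most $ks+(k+1)(s+k)$ to the first sum.

For the second sum, join each component to one vertex of $Z$ from each of its classes that meets $Z$. As $H$ is distance-hereditary, Lemma~\ref{lem:cycle} shows that this bipartite graph is a forest. Counting its edges gives the bound.
\end{proof}

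From now on $M$, $\Gamma$, and $k$ are fixed, and \emph{a solution is also required to meet every pair in $\Gamma$}. A rule is \emph{safe} if it does not change whether a solution exists.

\subsection{Reduction rules}
A set $A\subseteq V(G)\setminus M$ with $N(A)\neq\emptyset$ is \emph{clean} if all vertices $x\in N(A)$ have the same neighborhood $F$ in $A$, and $G[A\cup\{x\}]$ is distance-hereditary. We call $F$ its frontier.

\begin{LEM}\label{lem:clean}
Let $A$ be clean with frontier $F$, and let $X\subseteq V(G)$. If $F\subseteq X$, then $G-X$ is distance-hereditary if and only if $G-X-A$ is. If $f\in F\setminus X$, then $G-X$ is distance-hereditary if and only if $G-X-(A\setminus\{f\})$ is.
\end{LEM}
\begin{proof}
A DH obstruction is connected and has no split. So it has at most one vertex in $A$ or at most one vertex outside $A$, and the latter is excluded by the definition of a clean set. If it has one vertex in $A$, then this vertex lies in $F$ and can be exchanged for any other vertex of $F$.
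\end{proof}

Thus, once the deletions outside $A$ are fixed, either no deletion in $A$ is needed, or it is necessary and sufficient to delete $F$, or no deletions in $A$ help. Which case occurs depends only on $G-A$, the set $N(A)$, and the deletions outside $A$.

\begin{RRULE}\label{rr:detach}
Let $C$ be a component with $\abs{C}\ge2$. If $N(C)=\emptyset$, delete $C$. Otherwise, suppose that $L$ is a class of $C$ such that $\{x,y\}\in\Gamma$ for all $x\in L$ and $y\in N(C)\setminus L$. Let $F$ be the neighborhood of $L$ in $C$. Delete the edges between $L$ and $C$, and add a set $F^*$ of $\abs{F}$ new vertices, each with neighborhood $L$.
\end{RRULE}

\begin{RRULE}\label{rr:clean}
Given a clean set $A$ with frontier $F$, keep $\min\{\abs{F},k+1\}$ vertices of $F$ and delete the rest of $A$. Turn the kept vertices into a clique or an independent set, as desired.
\end{RRULE}

\begin{LEM}
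Reduction Rules~\ref{rr:detach} and~\ref{rr:clean} are safe. Reduction Rule~\ref{rr:detach} preserves the property that $G[C\cup\{x\}]$ is distance-hereditary for every component $C$ and every $x\in M$.
\end{LEM}
\begin{proof}
The last statement is immediate, and the safeness of Reduction Rule~\ref{rr:clean} follows from Lemma~\ref{lem:clean}. For Reduction Rule~\ref{rr:detach}, fix a set $X\subseteq V(G)\setminus C$ that meets all pairs in $\Gamma$. If $L\subseteq X$, then the two graphs differ after deleting $X$ only by isolated vertices. Otherwise $N(C)\setminus L\subseteq X$. Then $C$ is clean in $G-X$, with frontier $F$ and neighborhood $L\setminus X$. In the new graph minus $X$, the set $C$ has no neighbors, and $F^*$ is clean with neighborhood $L\setminus X$. By Lemma~\ref{lem:clean}, the same number of further deletions is needed in $C$ and in $C\cup F^*$.
\end{proof}

The next rule handles twin sets of $G-M$. It rests on the fact that a new vertex can only fail to fit into a distance-hereditary graph by violating a quadratic equation.

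\begin{RRULE}\label{rr:quad}
Let $K$ be a twin set of $G-M$. For $p\in V(G)$, define $\xi_p\colon K\to\FF$ by $\xi_p(u):=\adj(u,p)$, except that $\xi_u(u):=1$ if $K$ is a clique. Let $\mathbf q(u)$ be the vector of the products $\xi_p(u)\xi_{p'}(u)$ over all $p,p'\in V(G)$ with $\{p,p'\}\notin\Gamma$. In each of $k+1$ rounds, mark a set of unmarked vertices of $K$ whose vectors form a basis of the span of the vectors of all unmarked vertices of $K$. Delete the vertices of $K$ that remain unmarked.
\end{RRULE}

The rule keeps at most $(k+1)d(K)$ vertices of $K$, where $d(K)$ is the dimension of the space of functions on $K$ spanned by these products.

\begin{LEM}
Reduction Rule~\ref{rr:quad} is safe.
\end{LEM}
\begin{proof}
Let $X$ be a solution of the reduced instance. We delete $X$ and put the unmarked vertices back one at a time. Suppose that the current graph $G_1$ is distance-hereditary, but adding $v$ creates a DH obstruction $J$. By Lemma~\ref{lem:balanced}, $G_1$ has a bipartition $(A,B)$ with $\rho(A,B)\le1$ and at least two vertices of $J-v$ on each side. As $J$ has no split, adding $v$ to either side increases the rank.

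Hence there is a set $A'\subseteq A$ in which $v$ has an odd number of neighbors, while every vertex of $B$ has an even number. Symmetrically there is such a set $B'\subseteq B$. The function
\[\Bigl(\sum_{p\in A'}\xi_p\Bigr)\Bigl(\sum_{p'\in B'}\xi_{p'}\Bigr)\]
equals $1$ at $v$ and $0$ on $K\cap V(G_1)$. It is a sum of coordinates of $\mathbf q$, because $G_1$ contains no pair of $\Gamma$. But one of the $k+1$ bases avoids $X$, and $\mathbf q(v)$ lies in its span, a contradiction. The other direction is clear.
\end{proof}

A \emph{string} is a linearly ordered set $U\subseteq V(G)\setminus M$, with a \emph{letter} $(\alpha(u),\beta(u))\in\{(1,0),(0,1),(1,1)\}$ for each $u\in U$, such that
\begin{itemize}
\item $G[U]$ is distance-hereditary;
\item for $u<v$ in $U$, we have $uv\in E(G)$ if and only if $\beta(u)=\alpha(v)=1$; and
\item the neighborhood in $U$ of every vertex outside $U$ is $\emptyset$, $\alpha^{-1}(1)$, or $\beta^{-1}(1)$.
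\end{itemize}
Each subset of $U$ spells a word. A subword of a word is any subsequence of it. A word is \emph{short} if it has at most six letters and no two consecutive ones are equal.

\begin{LEM}\label{lem:short}
The vertices that a DH obstruction $J$ has in a string $U$ spell a short word.
\end{LEM}
\begin{proof}
Two consecutive equal letters would be twins in $J$. So we may assume that $J$ is a cycle meeting $U$. It has a vertex outside $U$ with a neighbor in $V(J)\cap U$, say with neighborhood $\alpha^{-1}(1)$ in $U$. Then $J$ has at most two vertices with $\alpha=1$. All its other vertices in $U$ have the letter $(0,1)$, and no two of them are consecutive. So the word has at most five letters.
\end{proof}

A \emph{product} is a language $\Pi=\Sigma_1^*\cdots\Sigma_m^*$, where $m\ge1$ and the $\Sigma_i$ are sets of letters. For a set $\mathcal W$ of short words, let $\mathcal L(\mathcal W)$ consist of the words all of whose short subwords are in $\mathcal W$. This language is closed under taking subwords. Every such language is a finite union of concatenations of factors of the forms $\Sigma^*$ and $\{\varepsilon,a\}$, where $\varepsilon$ is the empty word and $a$ is a letter~\cite{ACBJ}. As $\mathcal L(\mathcal W)$ is also closed under repeating a letter, we may replace $\{\varepsilon,a\}$ by $\{a\}^*$. There are finitely many sets $\mathcal W$, so we can fix a finite list of products such that every $\mathcal L(\mathcal W)$ is a union of products from the list.

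Let $c_\Pi(U)$ be the least number of vertices that must be deleted from $U$ so that the rest spells a word in $\Pi$.

\begin{LEM}\label{lem:menger}
For $\Pi=\Sigma_1^*\cdots\Sigma_m^*$, in polynomial time one can mark at most $m(k+1)$ vertices of $U$ so that $c_\Pi(U')\ge\min\{c_\Pi(U),k+1\}$ for every $U'\subseteq U$ containing the marked vertices.
\end{LEM}
\begin{proof}
Build a digraph with a node $(u,i)$ whenever the letter of $u$ is not in $\Sigma_i$, and with arcs from $(u,i)$ to $(v,i+1)$ for $u\le v$. A \emph{full path} has the form $(u_1,1),\ldots,(u_m,m)$. A subset of $U$ that supports no full path spells a word in $\Pi$, as is seen by choosing $u_1,u_2,\ldots$ greedily as early as possible. Hence at least $c_\Pi(U)$ nodes are needed to meet all full paths. By Menger's theorem, there are $j:=\min\{c_\Pi(U),k+1\}$ node-disjoint full paths. We mark the vertices that occur in them.

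Suppose that $U'\setminus D$ spells a word in $\Pi$. Then there is a non-decreasing map $\lambda\colon U'\to[m]$ such that the letter of $u$ is in $\Sigma_{\lambda(u)}$ for all $u\in U'\setminus D$. For each of the $j$ paths, the non-decreasing map $i\mapsto\lambda(u_i)$ has a fixed point. So each path contains a node $(u,\lambda(u))$, and necessarily $u\in D$. Thus $\abs{D}\ge j$.
\end{proof}

\begin{RRULE}\label{rr:string}
Given a string $U$, apply Lemma~\ref{lem:menger} for every product in the list, and delete the unmarked vertices of $U$.
\end{RRULE}

\begin{LEM}
Reduction Rule~\ref{rr:string} is safe and keeps $\cO(k)$ vertices of $U$.
\end{LEM}
\begin{proof}
Let $U'$ be the set of marked vertices; clearly $\abs{U'}=\cO(k)$. Let $X$ be a solution of the reduced instance, and let $\mathcal W$ be the set of short subwords of the word spelled by $U'\setminus X$. This word belongs to a listed product $\Pi\subseteq\mathcal L(\mathcal W)$. Hence $c_\Pi(U')\le\abs{X\cap U'}\le k$, and so $c_\Pi(U)\le\abs{X\cap U'}$. Let $X'$ be obtained from $X$ by replacing $X\cap U'$ with a set that attains $c_\Pi(U)$.

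Suppose that $G-X'$ contains a DH obstruction. By Lemma~\ref{lem:short}, its vertices in $U$ spell a word in $\mathcal W$. Exchanging them for an occurrence of this word in $U'\setminus X$ gives an isomorphic induced subgraph of the reduced graph that avoids $X$, a contradiction. The other direction is clear.
\end{proof}

\begin{RRULE}\label{rr:chain}
Let $m\ge4$, let $D_1,\ldots,D_m$ be disjoint non-empty twin sets of $G$ outside $M$, and let $I\supseteq D_2\cup\cdots\cup D_{m-1}$ be disjoint from $M\cup D_1\cup D_m$. Suppose that
\begin{itemize}
\item $D_i$ is complete to $D_j$ if $\abs{i-j}=1$, and anti-complete to $D_j$ if $\abs{i-j}>1$;
\item $N(I)\subseteq D_1\cup D_m$, and $G[I\cup D_1\cup D_m]$ is distance-hereditary; and
\item every path from $D_1$ to $D_m$ with interior in $I$ meets every $D_i$.
\end{itemize}
Replace $I$ by two independent sets $D_2'$ and $D_3'$, each of size $\min_{1<i<m}\abs{D_i}$, and make consecutive sets in $D_1,D_2',D_3',D_m$ complete to each other.
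\end{RRULE}

\begin{LEM}
Reduction Rule~\ref{rr:chain} is safe.
\end{LEM}
\begin{proof}
We claim that $G-X$ has a DH obstruction meeting $I$ if and only if $X$ contains none of $D_2,\ldots,D_{m-1}$ and $G-X-I$ has a path from $D_1$ to $D_m$. If the two conditions hold, then a shortest such path and one vertex from each of $D_2,\ldots,D_{m-1}$ induce a cycle of length at least $5$. Conversely, an obstruction meeting $I$ has a vertex outside $I\cup D_1\cup D_m$, and at most one vertex in each of $D_1$ and $D_m$. Being $2$-connected, it contains a path from $D_1$ to $D_m$ with interior in $I$, and another one that avoids $I$.

The new graph satisfies the hypotheses with $m=4$, so the claim applies to it too. The cheapest way to violate the first condition has the same cost in both graphs.
\end{proof}

\subsection{Bounding the number of non-trivial components}
We apply Reduction Rule~\ref{rr:detach} exhaustively. Each application removes a component with at least two vertices or one of its classes, and creates only components with one vertex. So this takes polynomial time, and the bounds of Lemma~\ref{lem:triples} remain valid. Let $K_0$ be the set of isolated vertices of $G-M$ at this point.

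\begin{LEM}\label{lem:count}
Every component $C$ with $\abs{C}\ge2$ has $r(C)\ge2$, and the sum of $r(C)+t(C)$ over these components is $\cO(ks^2)$. Moreover, $d(K_0)=\cO(ks^2)$.
\end{LEM}
\begin{proof}
As Reduction Rule~\ref{rr:detach} does not apply, we have $r(C)\ge2$, and every class that avoids $Z$ contains the first vertex of a pair counted by $t(C)$. Thus $r(C)\le t(C)+z(C)$. If $z(C)\le1$, then $t(C)\ge1\ge z(C)$. Otherwise $z(C)\le2(z(C)-1)$. The bound now follows from Lemma~\ref{lem:triples}.

If a class $L$ in Reduction Rule~\ref{rr:detach} meets $Z$, then it contains all neighbors of $C$ in $Z$, since no pair of $\Gamma$ lies in $Z$. So the neighborhood in $Z$ of a new vertex is empty or equals that of a vertex of the original graph $H-Z$. By Lemma~\ref{lem:pieces}, the vertices of $K_0$ have $\cO(\abs{Z}+1)$ distinct neighborhoods in $Z$. On $K_0$ we have $\xi_p=0$ for $p\notin M$. The products $\xi_p\xi_{p'}$ with $p,p'\in S$ span a space of dimension at most $s^2$. Every other non-zero product is a function of the neighborhood in $Z$, possibly multiplied by one $\xi_p$ with $p\in S$. These span a space of dimension $\cO(s(\abs{Z}+1))=\cO(ks^2)$.
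\end{proof}

\subsection{Bounding the size of non-trivial components}
Let $C$ be a component with at least three vertices, and let $T$ be the split tree of $G[C]$. Frontiers of sides of edges of $T$ are taken in $G[C]$. The following lemma is implicit in the work of Gioan and Paul~\cite{GP}.

\begin{LEM}\label{lem:loc}
For each class $L$ of $C$, one can find in polynomial time an internal node $\loc(L)$ of $T$ with the following property. If an edge of $T$ displays $(A,B)$ and $\loc(L)$ is on the side of $B$, then the neighborhood of $L$ in $A$ is $\emptyset$ or $F(A)$.
\end{LEM}
\begin{proof}
Let $x\in L$, and take a rank-decomposition $T'$ of $G[C\cup\{x\}]$ of width $1$. Removing $x$ gives a rank-decomposition $T''$ of $G[C]$, with an edge $e$ on which $x$ was attached. By Theorem~\ref{thm:split}(1), a bipartition displayed by $T$ crosses none displayed by $T''$. As the internal nodes of $T''$ have degree $3$, it is therefore displayed by $T''$. So $T$ arises from $T''$ by contracting edges. Let $\loc(L)$ be the image of an internal end of $e$. For $(A,B)$ as in the statement, $T'$ displays $(A,B\cup\{x\})$, which thus has rank $1$.
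\end{proof}

\begin{LEM}\label{lem:size}
Reduction Rules~\ref{rr:clean}--\ref{rr:chain} reduce $C$ to $\cO(k(r(C)+t(C)))$ vertices in polynomial time.
\end{LEM}
\begin{proof}
Let $T_0$ be the smallest subtree of $T$ containing all nodes $\loc(L)$. Call these nodes and the nodes of degree at least $3$ in $T_0$ \emph{special}. There are at most $2r(C)$ special nodes, and the other nodes of $T_0$ form at most $2r(C)$ paths. A branch at a node of $T_0$ is \emph{hanging} if it lies behind an edge that is not in $T_0$. The hanging branches partition $C$, and each is clean by Lemma~\ref{lem:loc}.

We apply Reduction Rule~\ref{rr:clean} first and Reduction Rule~\ref{rr:chain} last. Note that Reduction Rule~\ref{rr:clean} keeps $G-M$ distance-hereditary, and changes no adjacency between kept vertices except inside the set to which it is applied.

\medskip
\noindent\textbf{Special nodes.}
Let $b$ be special. We apply Reduction Rule~\ref{rr:clean} to each hanging branch at $b$, creating cliques if $b$ is a complete node and independent sets otherwise. If $b$ is a star node with a hanging center, then at most $k+1$ vertices of the center remain. The vertices kept from the other hanging branches form a twin set $K_b$ of $G-M$, to which we apply Reduction Rule~\ref{rr:quad}.

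Let $r_b$ be the number of classes located at $b$. Let $t_b$ be the number of pairs counted by $t(C)$ whose two classes are located at $b$. If $p$ is not in a class located at $b$, then $\xi_p$ is constant on $K_b$; for $p\in N(C)$ this follows from Lemma~\ref{lem:loc}. Hence the products $\xi_p\xi_{p'}$ lie in the span of the following functions:
\begin{itemize}
\item the constant function and the $r_b$ functions $\xi_p$ of the classes located at $b$;
\item at most $t_b$ products for witnessing pairs that meet $S$ and are not in $\Gamma$;
\item functions of the neighborhood in a fixed set of at most $r_b$ vertices of $Z$.
\end{itemize}
By Lemma~\ref{lem:pieces} applied to the original graph $H$, the last kind spans a space of dimension $\cO(r_b+1)$. So $d(K_b)=\cO(1+r_b+t_b)$, and the special nodes keep $\cO(k(r(C)+t(C)))$ vertices in total.

\medskip
\noindent\textbf{Paths.}
Consider one of the paths, directed from left to right. Each node $b$ on it has a left branch and a right branch. By Theorem~\ref{thm:split}(2) and Lemma~\ref{lem:loc}, the union of its hanging branches is clean; let $F_b$ be its frontier. Put $\alpha(b):=1$ if $F_b$ is complete to the frontier of the left branch, and $\alpha(b):=0$ otherwise. Define $\beta(b)$ in the same way for the right branch. We apply Reduction Rule~\ref{rr:clean} to this union, creating a clique if and only if $\alpha(b)=\beta(b)=1$, and we continue to write $F_b$ for the kept set.

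Call $b$ a \emph{separator} if it is a star node with a hanging center. Then $\alpha(b)=\beta(b)=1$, and its left and right branches are anti-complete. At any other node, the left and right frontiers are complete to each other, and $(\alpha(b),\beta(b))\ne(0,0)$.

Let $U$ be the union of the sets $F_b$ over a maximal run of consecutive non-separators. Order $U$ from left to right, and give the vertices of $F_b$ the letter $(\alpha(b),\beta(b))$. Then $u<v$ are adjacent exactly when $\beta(u)=\alpha(v)=1$. Let $A$ be the side containing $U$ of the edge that enters the run from the left. Then $F(A)\cap U=\alpha^{-1}(1)$. So a vertex of $C$ to the left of the run has neighborhood $\emptyset$ or $\alpha^{-1}(1)$ in $U$. By Lemma~\ref{lem:loc}, the same is true for classes located to the left. The right side is symmetric. Hence $U$ is a string, and Reduction Rule~\ref{rr:string} leaves $\cO(k)$ of its vertices.

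Let $D_1,\ldots,D_m$ be the sets $F_b$ of the separators on the path, in order. They are twin sets of $G$ of size at most $k+1$. If $m\ge4$, let $I$ be the union of the sets $F_b$ strictly between the first and the last separator. At a separator $b$, consider either edge of $T_0$ incident with $b$, and its side containing $b$. Among the kept vertices, the frontier of this side is $F_b$. Together with Lemma~\ref{lem:loc}, this gives the hypotheses of Reduction Rule~\ref{rr:chain}, which we apply. In all cases, the path is left with at most four strings and at most four sets of size at most $k+1$. So it keeps $\cO(k)$ vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dh}}

\begin{proof}[Proof of Proposition~\ref{prop:dh}]
After exhausting Reduction Rule~\ref{rr:detach}, we apply Reduction Rule~\ref{rr:quad} to $K_0$, and Lemma~\ref{lem:size} to every component with at least three vertices. By Lemma~\ref{lem:count}, $\cO(k^2s^2)$ vertices remain, including $M$ and the components with two vertices.

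It remains to remove the requirement on $\Gamma$. For each $\{x,y\}\in\Gamma$, we add three new vertices that induce a cycle of length $5$ together with $x$ and $y$. They form one path between $x$ and $y$ if $xy$ is an edge, and two such paths otherwise. This adds $\cO(ks^2)$ vertices. If a solution meets every pair of $\Gamma$, then only pendant or isolated paths of these cycles remain, so it is a modulator of the new graph. Conversely, a modulator of the new graph meets every added cycle. Replacing each new vertex in it by a member of the corresponding pair gives a modulator of the old graph that meets every pair of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dh}]
By Theorem~\ref{thm:approx}, we can solve the instance or find a modulator of size $s$ with $k<s=\cO(k\log^2n)$. Proposition~\ref{prop:dh} then gives an equivalent instance with $\cO(k^4\log^4n)$ vertices and parameter at most $k$. We repeat this as long as the number of vertices decreases; the idea of rerunning a kernel to remove the dependence on $n$ is from~\cite{ALMSZker}. At the end $n=\cO(k^4\log^4n)$, and hence $n=\cO(k^4\log^4k)$.
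\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:approx} and Proposition~\ref{prop:compress} also solve \gvd\ in time $(k\log n)^{\cO(k)}n^{\cO(1)}\le k^{\cO(k)}n^{\cO(1)}$ for every class in Theorem~\ref{thm:main}. The bound on the rank-width cannot simply be dropped from that theorem, since deletion to the hereditary CMSO-definable class of wheel-free graphs is W[2]-hard~\cite{Lok}.

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the exponent for \rwd\ only up to a constant factor. Moreover, the kernel of Theorem~\ref{thm:main} passes through a generic NP-hardness reduction and may increase the parameter. It would be useful to have a kernel given by graph reduction rules, with an explicit constant $c$.

We have not found the optimal exponent for \sdhd\ either. The $5$-cycles in the proof of Proposition~\ref{prop:dh} reduce \textsc{Vertex Cover} to this problem without changing $k$. By~\cite{DvM}, there is thus no compression to $\cO(k^{2-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Is there a kernel with $\cO(k^2)$ vertices? A constant-factor approximation algorithm would give $\cO(k^4)$ vertices by Proposition~\ref{prop:dh}.

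\begin{thebibliography}{99}
\small
\bibitem{ACBJ} P.~A. Abdulla, A.~Collomb-Annichini, A.~Bouajjani, and B.~Jonsson. Using forward reachability analysis for verification of lossy channel systems. \emph{Form. Methods Syst. Des.} 25, 2004.
\bibitem{ALMSZker} A.~Agrawal, D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi. Feedback vertex set inspired kernel for chordal vertex deletion. \emph{ACM Trans. Algorithms} 15(1), 2018.
\bibitem{ALMSZapx} A.~Agrawal, D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi. Polylogarithmic approximation algorithms for weighted-$\mathcal F$-deletion problems. \emph{ACM Trans. Algorithms} 16, 2020.
\bibitem{BM} H.-J. Bandelt and H.~M. Mulder. Distance-hereditary graphs. \emph{J. Combin. Theory Ser. B} 41, 1986.
\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J. Discrete Math.} 28, 2014.
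\bibitem{BPPSS} M.~Boja\'nczyk, M.~Pilipczuk, W.~Przybyszewski, M.~Soko{\l}owski, and G.~Stamoulis. Low rank MSO. Preprint, 2025.
\bibitem{Bou} A.~Bouchet. Transforming trees by successive local complementations. \emph{J. Graph Theory} 12, 1988.
\bibitem{CE} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.
\bibitem{CMR} B.~Courcelle, J.~A. Makowsky, and U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory Comput. Syst.} 33, 2000.
\bibitem{CO} B.~Courcelle and S.~Oum. Vertex-minors, monadic second-order logic, and a conjecture by Seese. \emph{J. Combin. Theory Ser. B} 97, 2007.
\bibitem{Cun} W.~H. Cunningham. Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods} 3, 1982.
\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61, 2014.
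\bibitem{EGK} E.~Eiben, R.~Ganian, and O.~Kwon. A single-exponential fixed-parameter algorithm for distance-hereditary vertex deletion. \emph{J. Comput. System Sci.} 97, 2018.
\bibitem{ENRS} G.~Even, J.~Naor, S.~Rao, and B.~Schieber. Fast approximate graph partitioning algorithms. \emph{SIAM J. Comput.} 28, 1999.
\bibitem{FLMS} F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. In \emph{FOCS}, 2012.
\bibitem{GKMW} J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan. The grid theorem for vertex-minors. \emph{J. Combin. Theory Ser. B} 158, 2023.
\bibitem{GJLS} A.~C. Giannopoulou, B.~M.~P. Jansen, D.~Lokshtanov, and S.~Saurabh. Uniform kernelization complexity of hitting forbidden minors. \emph{ACM Trans. Algorithms} 13, 2017.
\bibitem{GP} E.~Gioan and C.~Paul. Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs. \emph{Discrete Appl. Math.} 160, 2012.
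\bibitem{HO} P.~Hlin\v{e}n\'y and S.~Oum. Finding branch-decompositions and rank-decompositions. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{JdK} B.~M.~P. Jansen and J.~J.~H. de Kroon. Preprocessing vertex-deletion problems: characterizing graph properties by low-rank adjacencies. arXiv:2004.08818.
\bibitem{JP} B.~M.~P. Jansen and M.~Pilipczuk. Approximation and kernelization for chordal vertex deletion. \emph{SIAM J. Discrete Math.} 32, 2018.
\bibitem{KKKP} M.~M. Kant\'e, E.~J. Kim, O.~Kwon, and C.~Paul. An FPT algorithm and a polynomial kernel for linear rankwidth-1 vertex deletion. \emph{Algorithmica} 79, 2017.
\bibitem{KK} E.~J. Kim and O.~Kwon. A polynomial kernel for distance-hereditary vertex deletion. arXiv:1610.07229; \emph{Algorithmica} 83, 2021.
\bibitem{Kom} C.~Komusiewicz. Tight running time lower bounds for vertex deletion problems. \emph{ACM Trans. Comput. Theory} 10, 2018.
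\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46, 1999.
\bibitem{LY} J.~M. Lewis and M.~Yannakakis. The node-deletion problem for hereditary properties is NP-complete. \emph{J. Comput. System Sci.} 20, 1980.
\bibitem{Lok} D.~Lokshtanov. Wheel-free deletion is W[2]-hard. In \emph{IWPEC}, 2008.
\bibitem{Oum05} S.~Oum. Rank-width and vertex-minors. \emph{J. Combin. Theory Ser. B} 95, 2005.
\bibitem{Oum08} S.~Oum. Rank-width and well-quasi-ordering. \emph{SIAM J. Discrete Math.} 22, 2008.
\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.
\bibitem{TsurP} D.~Tsur. A smaller kernel for Ptolemaic vertex deletion. arXiv:2611.01062, 2026.
\bibitem{TsurT} D.~Tsur. Transferring polynomial kernels between vertex deletion problems. arXiv:2612.21168, 2026.
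\end{thebibliography}

\end{document}
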